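\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\Int}{\operatorname{Int}}

\title{A space with only Borel subsets, by counting names}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Can a normal space without isolated points be non-meager if all of its
subsets are Borel? Answering a question of Laczkovich, Shelah \cite{shelah}
showed that this has exactly the consistency strength of a measurable
cardinal. Kunen, Szyma\'nski and Tall \cite{kst} had obtained the analogous
result for Baire irresolvable spaces. Shelah's construction, and its recent
variant by Ivanyos and Sz\'ekely \cite{is}, take as their starting point a
theorem on elementary embeddings in Cohen extensions, which identifies a
quotient $P(\kappa)/I$ with a complete Cohen algebra.

We show that this theorem can be avoided. One application of the pigeonhole
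principle gives directly that every set is open up to a null set (part 2 of
the Claim). The construction then needs no elementary embedding and no
Boolean algebra, only an ultrafilter and the basic facts about Cohen
forcing. We keep Shelah's idea of generating the topology from independent
sets, adjusted so as to separate null sets. The null ideal goes back to
Prikry \cite{prikry}, and counting isomorphism types of Cohen names is a
familiar device from Kunen's thesis \cite{kunen}. For the converse
implication we follow the route of \cite{shelah} and quote the same theorem
on precipitous ideals.

\bigskip
\noindent{\bf Theorem} (Shelah){\bf .}
{\sl If one of these statements is consistent with ZFC, then so are the
other two.}
\begin{enumerate}
\item {\sl Some cardinal is measurable.}
\item {\sl Some non-meager $T_1$ space without isolated points has only
Borel subsets.}
\item {\sl In some non-meager $T_4$ space without isolated points, each
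subset is the union of an open set and a closed set.}
\end{enumerate}

\bigskip
\noindent{\bf Proof.}
We start from (1) and force (3). In $V$, let $U$ be a $\kappa$-complete
nonprincipal ultrafilter on the measurable cardinal $\kappa$, and recall
that $2^{\aleph_0}<\kappa$. Put $\lambda=2^\kappa$ and
$T=\lambda\times\kappa$. Force with the finite partial functions from $T$ to
$\{0,1\}$, and let $g:T\to\{0,1\}$ be the generic function. The forcing is
ccc, and $2^\kappa=\lambda$ remains true in $V[g]$, as there are
$(\lambda^{\aleph_0})^\kappa=\lambda$ nice names for subsets of $\kappa$.

Call a subset of $\kappa$ in $V[g]$ {\sl null} if it is disjoint from a
member of $U$. ``Almost all'' means all outside a null set. Singletons are
null and $\kappa$ is not. A countable union of null sets is null: by ccc, a
countable subfamily of $U$ in $V[g]$ is covered by a countable subfamily of
$U$ in $V$, and the intersection of the latter belongs to $U$.

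In $V$, call two functions $\kappa\to T$ equivalent if they agree almost
everywhere. Choose a set $F\in V$ of representatives, one from each class,
which contains all the constant functions. Since $U$ is an ultrafilter,
distinct members of $F$ differ almost everywhere. The set $F^*$ of
nonconstant members of $F$ has size at least $\lambda$, as is shown by the
classes of the functions $\alpha\mapsto(\xi,\alpha)$ for $\xi<\lambda$.

In $V[g]$, choose functions $c_f:\kappa\to\{0,1\}$, for $f\in F$, such that
\begin{enumerate}
\item[(a)] $c_f=g\circ f$ almost everywhere, and everywhere if $f$ is
constant;
\item[(b)] each function from a null set to $\{0,1\}$ is extended by some
$c_f$.
\end{enumerate}
To do this, note that there are at most $\lambda$ functions $h$ as in (b).
Assign to each of them its own $f\in F^*$, and get $c_f$ by overwriting
$g\circ f$ with $h$ on $\dom(h)$. For all other $f$ put $c_f=g\circ f$.

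Our space is $\kappa$ with the coarsest topology making every $c_f$
continuous. Thus the sets
\[
 B_s=\{\alpha<\kappa: c_f(\alpha)=s(f)\text{ for all }f\in\dom(s)\},
\]
where $s$ is a finite partial function from $F^*$ to $\{0,1\}$, form a
basis.

\bigskip
\noindent{\bf Claim.}
{\sl In $V[g]$ the following hold.}
\begin{enumerate}
\item {\sl No $B_s$ is null.}
\item {\sl Each $A\subseteq\kappa$ differs from an open set by a null set.}
\item {\sl Null sets are closed, and $A\setminus\Int A$ is null for each
$A\subseteq\kappa$.}
\item {\sl Disjoint closed sets have disjoint neighborhoods.}
\end{enumerate}

\bigskip
\noindent{\bf Proof.}
1. Fix $Y\in U$ and a condition $p$. The members of $\dom(s)$ differ almost
everywhere from one another and from each constant function. So there is
$\alpha\in Y$ for which the points $f(\alpha)$, $f\in\dom(s)$, are distinct
and lie outside $\dom(p)$. We can extend $p$ by giving each $f(\alpha)$ the
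value $s(f)$. By genericity, the set
\[
 \{\alpha: g(f(\alpha))=s(f)\text{ for all }f\in\dom(s)\}
\]
meets every $Y\in U$, that is, it is not null. By (a), neither is $B_s$.

2. Let $\tau$ be a name for $A$, and work in $V$. For each $\alpha<\kappa$
choose a maximal antichain $D_\alpha$ of conditions deciding whether
$\alpha\in\tau$. It is countable, so we can choose an injection
$e_\alpha:\omega\to T$ whose range includes the domains of all its members.
Put
\[
 S_\alpha=\{p\circ e_\alpha: p\in D_\alpha,\ p\Vdash\alpha\in\tau\}.
\]
This is a set of finite partial functions from $\omega$ to $\{0,1\}$. There
are only $2^{\aleph_0}<\kappa$ such sets, so there is one $S$ with
$S_\alpha=S$ for almost all $\alpha$. For $n<\omega$ let $f_n\in F$ be the
representative of $\alpha\mapsto e_\alpha(n)$.

In $V[g]$ we have $\alpha\in A$ if and only if $g\circ e_\alpha$ extends a
member of $S_\alpha$. For almost all $\alpha$ we have $S_\alpha=S$ and, by
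(a), $g\circ e_\alpha=\langle c_{f_n}(\alpha):n<\omega\rangle$. Hence $A$
differs by a null set from
\[
 O=\{\alpha:\langle c_{f_n}(\alpha):n<\omega\rangle
 \text{ extends a member of }S\}.
\]
This set is open, as the $c_{f_n}$ are continuous and the members of $S$ are
finite.

3. If $Z$ is null and $\alpha\notin Z$, then by (b) some $c_f$ is $0$ on $Z$
and $1$ at $\alpha$. So $Z$ is closed. Given $A$, take $O$ as in 2. Then
$A\cap O=O\setminus(O\setminus A)$ is open, so $A\setminus\Int A$ is
included in the null set $A\setminus O$.

4. Let $K$ and $L$ be closed and disjoint. By 3 and (b), some clopen set $C$
includes $K\setminus\Int K$ and misses $L\setminus\Int L$. Then
\[
 \Int K\cup(C\setminus L)\qquad\text{and}\qquad
 \Int L\cup\bigl(\kappa\setminus(C\cup K)\bigr)
\]
are disjoint open sets including $K$ and $L$, respectively (compare
\cite[Theorem 3.1]{is}).

\medskip
Since singletons are null, the space has no isolated points by 1, and it is
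$T_4$ by 3 and 4. By 3, each set is the union of its interior and a closed
null set. In particular, nowhere dense sets are null. Hence meager sets are
null, and the space is not meager. So statement (3) of the Theorem holds in
$V[g]$.

As (3) implies (2), it remains to get the consistency of (1) from (2). Let
$J$ be a proper $\sigma$-ideal on a set $X$, containing the singletons. A
{\sl $J$-partition} of a set $E\notin J$ is a maximal family of subsets of
$E$ which are not in $J$ but have pairwise intersections in $J$. The ideal
is {\sl precipitous} if, whenever $W_0,W_1,\dots$ are $J$-partitions of the
same $E\notin J$ and each member of $W_{n+1}$ is included in a member of
$W_n$, there are $A_n\in W_n$ with $A_0\supseteq A_1\supseteq\cdots$ and
$\bigcap_n A_n\ne\emptyset$. If there is such an ideal, then there is an
inner model with a measurable cardinal (\cite{jmmp}, see also
\cite[Chapter 22]{jech}).\footnote{This is the form used in \cite{shelah}.
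The customary statement concerns a $\kappa$-complete ideal on $\kappa$, but
it is enough that the generic ultrapower gives a nontrivial elementary
embedding of $V$ into a transitive class. Indeed, this restricts to such an
embedding of the Dodd--Jensen core model, which set forcing does not change,
and the core model has no such embedding unless there is an inner model with
a measurable cardinal (see \cite[Chapter 35]{jech}).}

Now let $X$ be a space as in (2). Its meager sets form a proper
$\sigma$-ideal $J$ containing the singletons, and we check that $J$ is
precipitous. By the Banach category theorem \cite[Theorem 16.1]{oxtoby}, the
union $N$ of all meager open sets is meager. Each $A\subseteq X$ is Borel,
so it differs by a meager set from some open set $O_A$. Put
$A^*=(A\cap O_A)\setminus N$. Then $A\setminus A^*$ is meager. If $A\cap B$
is meager, then $O_A\cap O_B\subseteq N$, and so $A^*\cap B^*=\emptyset$.

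Let $E$ and $W_0,W_1,\dots$ be as in the definition. The set
$R_n=E\setminus\bigcup\{A^*:A\in W_n\}$ has meager intersection with each
member of $W_n$, so by maximality it is meager. Take
$x\in E\setminus\bigcup_n R_n$, and for each $n$ take $A_n\in W_n$ with
$x\in A_n^*$. Then $A_n\cap A_{n+1}$ is not meager, so the member of $W_n$
which includes $A_{n+1}$ must be $A_n$. As $x\in\bigcap_n A_n$, the proof is
complete.

\bigskip
\noindent{\bf Remark.}
Ivanyos and Sz\'ekely \cite{is} modify Shelah's space to get a Baire space
in which every subset is $G_\delta$. The space above has these properties as
it stands. It is Baire because meager sets are null and nonempty open sets
are not. Given a null set $Z$, choose distinct $f_n\in F^*$ ($n<\omega$)
with $c_{f_n}=1$ on $Z$, for instance those assigned to the constant
function $1$ on distinct null supersets of $Z$. The $G_\delta$ set
$H=\bigcap_n c_{f_n}^{-1}\{1\}$ includes no $B_s$: apply part 1 of the Claim
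to an extension of $s$ which sends some $f_n$ to $0$. By part 3, $H$ is null
and $H\setminus Z$ is closed, so $Z$ is $G_\delta$. Hence so is every union
of an open set and a null set, that is, every subset of $\kappa$.

\end{document}
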